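\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title[Small surgeries, foliations and contact structures]{Small surgeries on knots, taut foliations and tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset S^3$ be a non-trivial knot with a minimal genus Seifert surface whose exterior has compressible boundary. This includes all small knots and all knots with a free minimal genus Seifert surface. We show that $r$-surgery on $K$ carries a co-oriented taut foliation for every rational $r\in(-1,1)$, as conjectured by Li and Roberts. Consequently it carries a tight contact structure for every $r<1$. Both ranges are optimal for this class of knots.
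\end{abstract}

\maketitle

\section{Introduction}

It is not known which closed oriented $3$-manifolds carry a tight contact structure. Etnyre and Honda \cite{EH} proved that $+1$-surgery on the right-handed trefoil carries none. Lisca and Stipsicz \cite{LS} proved that the manifolds $S^3_{2n-1}(T_{2,2n+1})$ are the only Seifert fibered exceptions. No further irreducible exception is known, so surgeries on knots are the natural test case. Li, Wan and Zhou \cite{LWZ} recently showed that $S^3_r(K)$ has a tight contact structure for every knot $K$ and every $r<0$. By the trefoil example, the largest half-line of negative and small positive slopes that could work for all knots is $r<1$.

For small positive slopes the expected source of tight structures is a taut foliation. Gabai \cite{Ga3} constructed one on $S^3_0(K)$ for every non-trivial knot. For fibered knots, Roberts \cite{Ro1,Ro2} constructed them for all $r\in(-1,1)$, and in fact on a half-line of slopes. For an arbitrary non-trivial knot, Li and Roberts \cite{LR} obtained an interval of slopes around $0$. Their interval depends on the knot and on a sutured hierarchy, and they conjectured that $(-1,1)$ always works \cite[Conjecture 1.9]{LR}. Larger intervals are known for special families, see for instance \cite{DR,Kr,Ni}. We prove the conjecture under one hypothesis on a Seifert surface.

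\begin{definition}
A Seifert surface is \emph{totally knotted} if the boundary of its exterior is incompressible in that exterior.
\end{definition}

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a non-trivial knot with a minimal genus Seifert surface that is not totally knotted. For every rational $r\in(-1,1)$, the exterior of $K$ has a co-oriented taut foliation meeting the boundary in circles of slope $r$, and it extends to a taut foliation of $S^3_r(K)$.
\end{theorem}

Together with \cite{LWZ}, this gives the optimal half-line of tight surgeries.

\begin{corollary}\label{cor:tight}
For $K$ as in Theorem \ref{thm:main} and every rational $r<1$, the manifold $S^3_r(K)$ carries a tight contact structure. If $0<|r|<1$, then with either orientation it carries one that is universally tight, is strongly symplectically fillable, and has non-zero Heegaard Floer contact invariant.
\end{corollary}

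\begin{remark}\label{rem:class}\
\begin{enumerate}
\item The hypothesis holds if $K$ has a \emph{free} minimal genus Seifert surface, that is, one whose exterior is a handlebody. This covers fibered knots and all knots whose genus is attained by Seifert's algorithm, such as alternating and positive knots.
\item The hypothesis holds if $K$ is \emph{small}, that is, if its exterior contains no closed essential surface. Indeed, the fundamental group of the exterior of a minimal genus Seifert surface injects into the knot group. So a totally knotted one produces a closed incompressible surface of genus $2g(K)$ in the knot exterior. To our knowledge, no interval independent of the knot was previously known for small knots.
\item Neither endpoint can be added in Theorem \ref{thm:main}, because the Poincar\'e sphere is $\pm1$-surgery on a trefoil. The bound $r<1$ in Corollary \ref{cor:tight} is sharp by \cite{EH}.
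\item Totally knotted Seifert surfaces exist, see \cite{OT}. We do not prove the Li--Roberts conjecture for a knot all of whose minimal genus Seifert surfaces are totally knotted. The existence of tight structures for general $r\geq1$, and on general hyperbolic $3$-manifolds, is not settled here either.
\end{enumerate}
\end{remark}

For an arbitrary knot we obtain the following alternative. It shows that the conjecture holds for all non-Haken surgeries other than homology spheres.

\begin{corollary}\label{cor:haken}
Let $K\subset S^3$ be any non-trivial knot, and let $p/q\in(-1,1)$ be in lowest terms with $|p|\geq2$. Then $S^3_{p/q}(K)$ has a co-oriented taut foliation or contains a closed incompressible surface of genus $2g(K)$.
\end{corollary}

To prove Theorem \ref{thm:main}, we modify Gabai's foliation until one boundary leaf climbs once around the meridian. This raises two questions.
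\begin{enumerate}
\item[Q1.] How can a boundary leaf cross the exterior of the Seifert surface, when that exterior is not a product?
\item[Q2.] How many times must the leaf wind around the longitude on its way?
\end{enumerate}
A single compressing disk answers Q1. Counting its saddles shows that one of its crossings with the suture can be climbed without any winding, however deep the foliation is. This part works in any manifold.

To state the result, let a \emph{knot manifold} be a compact, connected, oriented, irreducible rational homology solid torus $M$ with incompressible boundary. We always assume that its longitude $\lambda$ is null-homologous. A \emph{meridian} is a class $\mu$ that forms a basis of $H_1(\partial M)$ with $\lambda$. A slope is \emph{realized} if $M$ has a co-oriented taut foliation meeting $\partial M$ transversely in circles of that slope. Such a foliation extends by disks to a taut foliation of the Dehn filling. Following \cite{BGH}, a slope is \emph{detected} if $M$ has a co-oriented taut foliation, transverse to $\partial M$, whose boundary foliation has no Reeb annuli and has a closed leaf of that slope.

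\begin{theorem}\label{thm:general}
Let $M$ be a knot manifold with a minimal genus Seifert surface $S$ that is not totally knotted.
\begin{enumerate}
\item There is a meridian $\mu$ such that the slope $\mu+s\lambda$ is realized for every rational $s\notin[-1,1]$. Every meridian other than $\pm\mu$ is detected.
\item Suppose that $M$ contains no essential annulus, and that the exterior of $S$ has a compressing disk crossing the suture exactly twice. Then there is a meridian $\mu$ such that $\mu+s\lambda$ is realized for every rational $s\notin[0,1]$.
\end{enumerate}
\end{theorem}

A disk as in (2) is called an \emph{essential product disk}. Part (2) extends the theorem of Roberts \cite{Ro2} beyond fibered manifolds. Boyer, Gordon and Hu conjectured that all meridians are detected, and proved this for fibered manifolds \cite{BGH}. Part (1) misses at most one meridian, and this is enough for the second corollary below.

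\begin{corollary}\label{cor:halfline}
Let $K\subset S^3$ be a hyperbolic knot with a minimal genus Seifert surface whose exterior has an essential product disk. After possibly replacing $K$ by its mirror, $S^3_r(K)$ has a co-oriented taut foliation for all rational $r>-1$, and a tight contact structure for all rational $r$.
\end{corollary}

\begin{corollary}\label{cor:splice}
Let $Y$ be an integer homology sphere obtained by gluing two knot manifolds along their boundaries. If each has a minimal genus Seifert surface that is not totally knotted, then $Y$ has a co-oriented taut foliation. In particular, this holds for the splice of any two non-trivial small knots in $S^3$.
\end{corollary}

The answer to Q2 is where $S^3$ enters. There the compressing disk can be chosen disjoint from a compressing disk on the other side, and the second disk bounds the winding by one turn.

Several ingredients come from earlier work. Changing the boundary slope by means of a monotone sequence of arcs on a Seifert surface is the idea of Roberts \cite{Ro1,Ro2}. The order on arcs, and in essence the first part of the proof of Lemma \ref{lem:chain}, are from Honda, Kazez and Mati\'c \cite{HKM}. The infinite product in Proposition \ref{prop:slopes} is a standard device, compare \cite{Ga4}. Massoni and Zung \cite{MZ} prove general results on intervals of boundary slopes which are close to that proposition, though we do not use them. Our saddle count is a foliated counterpart of finding a bypass on a convex disk \cite{Ho}, and resembles the counts of Ito and Kawamuro \cite{IK} for open books.

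\subsection*{Organization}
Section \ref{sec:prelim} sets up Gabai's foliation and the order on arcs. In Section \ref{sec:stairs} we define staircases and show that each one yields an interval of realized slopes. In Section \ref{sec:disk} we construct staircases from a compressing disk. Theorem \ref{thm:general} and its corollaries are proved in Section \ref{sec:general}. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}.

\section{Preliminaries on foliations and arcs}\label{sec:prelim}

Throughout, $M$ is a knot manifold, $T=\partial M$, and $S$ is a minimal genus Seifert surface with boundary $\lambda$. Thus $S$ is norm minimizing and incompressible, its genus is at least one, and $H_2(M;\Q)=0$. All foliations are co-oriented, with smooth leaves and continuous tangent plane field. A foliation is \emph{taut} if every leaf meets a closed transversal. A non-compact leaf always meets one.

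\subsection{Gabai's foliation}\label{sub:setup}

\begin{theorem}[{\cite[Theorem 5.5]{Ga1}}]\label{thm:gabai}
There is a smooth taut foliation of $M$ which has $S$ as a leaf, is transverse to $T$, and has no Reeb annuli on $T$.
\end{theorem}

By Novikov's theorem \cite{No}, the leaves of this foliation are $\pi_1$-injective. No leaf is a closed surface, since such a leaf would be non-zero in $H_2(M;\Q)$.

Let $N$ be $M$ cut along $S$. Its boundary is $R_-\cup A\cup R_+$, where $R_\pm$ are copies of $S$ and $A\subset T$ is the suture annulus. The co-orientation, which we call \emph{upward}, points into $N$ along $R_-$ and out of $N$ along $R_+$. Inserting a product gives
\[
M=N\cup (S\times[0,1]),\qquad R_+=S\times\{0\},\quad R_-=S\times\{1\}.
\]
Let $\F$ be Gabai's foliation on $N$ and the product foliation on $S\times[0,1]$. It is smooth on both pieces. Arcs carry no holonomy, so we may choose the gluing collars to make $\F$ smooth near any given finite set of disjoint arcs in $R_\pm$. We do so without further comment.

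Fix a meridian $\mu$. Since $\F|_T$ has no Reeb annuli, there is a fibration $\theta\colon T\to\R/\Z$ whose fibers are transverse to $\F$. By twisting in $\partial S\times[0,1]$ we arrange that the fibers have slope $\mu$. We call them \emph{vertical}, and choose the product structure on $S\times[0,1]$ so that the arcs $\{x\}\times[0,1]$, $x\in\partial S$, are vertical. Orient $\mu$ upward. Orient $\lambda$ and all leaves of $\F|_T$ in the direction of increasing $\theta$. This orientation either agrees everywhere with the boundary orientation of the leaves of $\F$, or disagrees everywhere.

Nothing below depends on which of the two cases holds. So every statement has a \emph{mirror version}, obtained by replacing $\theta$ with $-\theta$.

\subsection{Arcs on the Seifert surface}

Give $S$ a hyperbolic metric with geodesic boundary, such that $\theta$ is arc length on $\partial S$. Fix a boundary line $\ell$ of the universal cover $\widetilde S$, and lift $\theta$ to a coordinate $\ell\to\R$. Every other boundary line has a unique common perpendicular with $\ell$. Order these lines by the $\theta$-coordinate of its foot. The perpendiculars are pairwise disjoint, so this order is induced by the cyclic order of all boundary lines. In particular, if two disjoint arcs leave $\ell$ at $\theta<\theta'$ and end on lines $x,x'\neq\ell$, then $x\leq x'$.

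Each essential embedded arc in $S$ is isotopic, with endpoints sliding on $\partial S$, to a unique geodesic arc perpendicular to $\partial S$. These representatives are embedded and intersect minimally.

\begin{definition}
A \emph{step} is a pair $(e,e')$ of disjoint oriented properly embedded arcs in $S$ with the following property: the interval of $\partial S$ that runs in the positive direction from the initial point of $e$ to the initial point of $e'$ contains neither terminal point. The step is \emph{linked} if the endpoints of $e$ and $e'$ alternate on $\partial S$. A \emph{chain} is a sequence $e_0,\dots,e_k$ in which consecutive arcs form steps.
\end{definition}

Following the intervals of a chain along $\ell$, a lift of $e_0$ that starts on $\ell$ determines lifts of all the $e_i$.

\begin{lemma}\label{lem:chain}
Let $x<y$ be boundary lines, each joined to $\ell$ by a lift of an embedded arc. There is a chain $e_0,\dots,e_k$ whose lifts start with an arc from $\ell$ to $x$ and finish with an arc from $\ell$ to $y$. It can be chosen so that some step other than the first and the last is linked.
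\end{lemma}

\begin{proof}
Let $\tilde e$ and $\tilde f$ be the perpendiculars from $\ell$ to $x$ and $y$, and let $e,f\subset S$ be their images. We first find a chain in which no step consists of parallel arcs, by induction on the number of transverse intersections of $e$ and $f$.

Suppose that $e$ and $f$ are disjoint or have the same underlying arc. Extend them to a maximal system of disjoint perpendicular geodesic arcs. It cuts $S$ into hexagons. List in order all lifts of these arcs with foot on $\ell$, from $\tilde e$ to $\tilde f$. Two consecutive lifts project to different arcs. Otherwise one arc and one boundary interval would form a whole boundary component of a hexagon. So the list is a chain of the required kind.

Suppose that $e$ and $f$ cross. Let $p$ be the first point of $\tilde f$ on a lift $\tilde e_1$ of $e$. Two perpendiculars to the same line are disjoint, so $\tilde e_1$ ends neither on $\ell$ nor on $y$. It is also disjoint from $\tilde e$. Hence one of its ends lies on a line $z$ with $x\leq z<y$. Follow $\tilde f$ to $p$, and then follow $\tilde e_1$ to $z$. This path projects to an arc that can be perturbed to be embedded, to miss $e$, and to meet $f$ fewer times than $e$ does. By minimality it is not isotopic to $e$, so $x<z$. Apply the induction to the pairs $x<z$ and $z<y$.

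Now take any step $(e,e')$ of the chain, and suppose that it is not linked. The four endpoints cut $\partial S$ into intervals. Let $I$ be the one between the initial points, and let $\Omega$ be the component of $S$ cut along $e\cup e'$ that contains $I$. One boundary circle of $\Omega$ consists of $I$, $e$, $e'$ and the interval between the terminal points. Any other boundary circle consists of one of $e,e'$ and an interval joining its two ends.

If $\Omega$ has such a second circle, let $u\subset\Omega$ be an arc from $I$ to that interval. Then $e,u,e'$ is a chain with a linked step. If not, then $\Omega$ has positive genus, since $e$ and $e'$ are not parallel. Choose disjoint arcs $u,v\subset\Omega$ with alternating endpoints, all in $I$. With suitable names and orientations, $e,u,v,\bar u,\bar v,e'$ is a chain with a linked step, where the bar reverses orientation.

Finally, add a parallel copy of the first arc at the beginning of the chain, and a parallel copy of the last arc at the end.
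\end{proof}

\subsection{Curves on the boundary of $N$}\label{sub:posts}

A union $\Gamma\subset\partial N$ of disjoint simple closed curves is \emph{efficient} if it meets $R_\pm$ only in essential arcs and meets $A$ only in vertical arcs. We call these vertical arcs \emph{posts}. If no component of $\Gamma$ is isotopic into $R_\pm$, then minimizing the intersection with the core of $A$ makes $\Gamma$ efficient. This applies to the boundary of any compressing disk of $N$, since $R_\pm$ are incompressible.

Suppose that $\theta\in\R$ projects to the position of a post. One arc of $\Gamma\cap R_+$ and one arc of $\Gamma\cap R_-$ start at that post. Regard both as arcs in $S$, and lift them to start at $\theta\in\ell$. Write
\[
b(\theta)\quad\text{and}\quad a(\theta)
\]
for the lines on which these lifts end, $b$ for $R_+$ and $a$ for $R_-$. Both functions are non-decreasing. Replacing $\theta$ by $\theta+1$ moves the feet of the corresponding perpendiculars by $1$.

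\begin{lemma}\label{lem:strict}
If $\theta\leq\theta'\leq\theta+1$ are positions of posts, then $b(\theta)<b(\theta')$ or $a(\theta')<a(\theta+1)$.
\end{lemma}

\begin{proof}
Let $m$ be the number of posts, so that each of $R_\pm$ contains $m/2$ arcs of $\Gamma$. Two different lifts of one arc cannot join the same pair of lines. Indeed, a deck transformation preserving a pair of boundary lines has trivial square, and so is trivial. Hence if $b(\theta)=b(\theta')$, the interval $[\theta,\theta']$ contains at most $m/2$ positions of posts. If $a(\theta')=a(\theta+1)$, the same holds for $[\theta',\theta+1]$. But the numbers of positions in these two closed intervals add up to $m+2$.
\end{proof}

\section{Staircases and boundary slopes}\label{sec:stairs}

\subsection{Shearing along fences}

A \emph{fence} is an embedded rectangle $F=[0,1]\times[u,v]$ in $M$, transverse to the foliation, such that each arc $[0,1]\times\{t\}$ lies in a leaf and $F\cap T=\{0,1\}\times[u,v]$. The \emph{height} $t$ increases upward. The side $\{0\}\times[u,v]$ is the \emph{front}, and the side $\{1\}\times[u,v]$ is the \emph{back}. The sides need not be vertical.

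Thicken $F$ along the leaves to a thin box $[0,1]\times[-1,1]\times[u,v]$, with coordinates $(x,y,t)$, such that $y$ increases with $\theta$ at the front. Then $y$ decreases with $\theta$ at the back. Fix a smooth non-decreasing function $\rho$ equal to $0$ near $-1$ and to $1$ near $1$. Given an increasing homeomorphism $h$ of $[u,v]$, replace the level disks of the box by the graphs
\[
t=(1-\rho(y))\,t_*+\rho(y)\,h(t_*),\qquad t_*\in[u,v].
\]
We call this \emph{shearing along $F$ by $h$}. The result is again a foliation transverse to $T$. An oriented boundary leaf has its height changed by $h$ when it crosses the front, and by $h^{-1}$ when it crosses the back. In the same way one can shear a foliation of $T$ along a single transverse arc.

\begin{definition}\label{def:stair}
A \emph{staircase} consists of a cyclically ordered family of disjoint fences for $\F$ and an oriented simple closed curve $\sigma\subset T$ of class $\mu+n\lambda$, with $n\in\Z$, such that the following hold.
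\begin{enumerate}
\item[(S1)] The curve $\sigma$ climbs an arc in the interior of the front of each fence in turn, and passes from each front to the next along a \emph{tread}. A tread is a positively oriented arc in a leaf of $\F|_T$ whose interior misses all the fences.
\item[(S2)] Two consecutive fences have the form
\[
F=e\times[t_0,t_2],\qquad F'=e'\times[t_1,t_3]
\]
in $S\times(0,1)$, where $(e,e')$ is a linked step and $t_0<t_1<t_2<t_3$. Their fronts lie over the initial points of $e$ and $e'$. There is $z_0\in(t_0,t_1)$ such that no other fence meets $S\times[z_0,t_2]$, and $\sigma$ reaches the front of $F$ below height $z_0$.
\end{enumerate}
\end{definition}

\subsection{The slopes produced by a staircase}

\begin{proposition}\label{prop:slopes}
Suppose there is a staircase of class $\mu+n\lambda$. Then $\mu+n\lambda$ is detected, and $\mu+s\lambda$ is realized for every rational $s>n$. The resulting foliations of the Dehn fillings have no compact leaves.
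\end{proposition}

\begin{proof}
Choose disjoint boxes around the fences, so thin that each tread meets only the two boxes at its ends. Shear along each fence by a homeomorphism that raises every interior height, and that sends the height at which $\sigma$ arrives to the height at which $\sigma$ leaves. Call the result $\F'$. Then $\F'|_T$ has a closed leaf that follows the staircase. We denote this leaf by $\sigma$ too.

Let $h$ and $h'$ be the homeomorphisms used on $F$ and $F'$, and put $z_1=h(z_0)$. By (S2), the tread from $F$ to $F'$ has height less than $z_1$, so
\[
z_0<t_1<z_1<t_2.
\]
Choose $\theta_0$ between the boxes at the fronts of $F$ and $F'$, and let
\[
J=\{\theta_0\}\times[z_0,z_1]\subset\partial S\times[0,1].
\]
The curve $\sigma$ passes through $\partial S\times[z_0,t_2]$ only once. So it meets $J$ exactly once, in an interior point. Since $(e,e')$ is linked, starting from $\theta_0$ we encounter in order
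\begin{equation}\label{eq:order}
\text{the front of }F',\quad\text{the back of }F,\quad\text{the back of }F',\quad\text{the front of }F.
\end{equation}

\smallskip
\textbf{Claim 1.} \emph{Every half-leaf of $\F'|_T$ meets the interior of $J$, and $\F'|_T$ has no Reeb annuli.}

Put $x=(h')^{-1}(z_1)$, so that $t_1<x<z_1$. Follow the leaf that starts at $(\theta_0,x)$. After the four sides in \eqref{eq:order}, its heights are $z_1$, $z_0$, $z_0$, $z_1$. It meets no other box, so it returns to $(\theta_0,z_1)$ after one turn. This leaf segment and the arc $\{\theta_0\}\times[x,z_1]$ form a simple closed curve $\Lambda$ of slope $\lambda$. Leaves cross $\Lambda$ only through that arc, and always in the same direction.

Every closed leaf is parallel to $\sigma$, so it crosses $\Lambda$. Hence all closed leaves are coherently oriented, which excludes Reeb annuli. Each closed leaf meets $\{\theta_0\}\times[x,z_1)$, because a leaf through $(\theta_0,z_1)$ also passes through $(\theta_0,x)$. This half-open arc lies in the interior of $J$. Finally, cut $T$ along $\sigma$ and apply the Poincar\'e--Bendixson theorem: every half-leaf is closed or accumulates on a closed leaf. The claim follows.

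\smallskip
\textbf{Claim 2.} \emph{For every rational $s>n$ there is an increasing homeomorphism $H$ of $J$ such that shearing $\F'|_T$ along $J$ by $H$ gives a foliation by circles of slope $\mu+s\lambda$.}

Cut $T$ along $J$, and along the leaf segments that run forward and backward from the endpoints of $J$ until they next meet $J$. By Claim 1 this leaves finitely many foliated rectangles $Q_1,\dots,Q_k$, each running from the outgoing side of $J$ to its incoming side. Closing up a leaf of $Q_i$ along $J$ gives a class $\gamma_i\in H_1(T)$. One of these classes is $[\sigma]=\mu+n\lambda$. Another is $\lambda$, given by the leaves that start just below $(\theta_0,x)$.

The class $\mu+s\lambda$ is a positive combination of these two, and they form a basis. So it equals $\sum w_i\gamma_i$ with all $w_i$ positive and rational: give small weights to the other rectangles and solve for the remaining two. Rescale so that the $w_i$ are integers.

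Parametrize the leaves of $Q_i$, in the upward direction, by $[0,w_i]$. Stacking these parametrizations along the two sides of $J$ gives increasing homeomorphisms
\[
\psi_{\rm out},\ \psi_{\rm in}\colon J\to[0,w_1+\dots+w_k].
\]
Let $H=\psi_{\rm out}^{-1}\psi_{\rm in}$. After the shear, the first return map to $J$ is, in the coordinate $\psi_{\rm out}$, an exchange of intervals of integer lengths. Hence every leaf is closed. The leaves with parameter in $\frac12+\Z$ have total class $\sum w_i\gamma_i$, so the slope is $\mu+s\lambda$. This proves the claim.

\smallskip
\textbf{Claim 3.} \emph{For any increasing homeomorphism $H$ of $J$, there is a shear of $\F'$ along a fence whose effect on $T$ is, up to isotopy, the shear along $J$ by $H$.}

The intervals $h^j([z_0,z_1])$, $j\geq0$, tile $[z_0,t_2)$. Define a homeomorphism $\phi$ of $[z_0,t_2]$ by
\[
\phi=h^jHh^{-j}\ \text{ on }h^j([z_0,z_1]),\qquad \phi(t_2)=t_2.
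\]
Let $e^*$ be a parallel copy of $e'$, just outside its box, with initial point between $\theta_0$ and the initial point of $e'$. Then $F^*=e^*\times[z_0,t_2]$ misses all the boxes, so it is a fence for $\F'$. Its back lies between the back of $F'$ and the front of $F$. Shear along $F^*$ by $\phi$.

On $T$, this shears by $\phi$ at the front of $F^*$ and by $\phi^{-1}$ at its back. Follow the leaves of $\F'|_T$ forward from the back of $F^*$ to $\theta_0$. By \eqref{eq:order} and (S2), the only box they cross is the one at the front of $F$. So they sweep out an embedded rectangle, and their heights change by $h$. Sliding the shear $\phi^{-1}$ along this rectangle changes the foliation of $T$ only by an isotopy. It becomes a shear at $\theta_0$ by $h\phi^{-1}h^{-1}$, which is supported in $[z_1,t_2]$ and equals $\phi^{-1}$ there. Following it by $\phi$ gives $H$ on $[z_0,z_1]$ and the identity on $[z_1,t_2]$. This proves the claim.

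\smallskip
Let $\F''$ be the foliation of $M$ given by Claims 2 and 3. It remains to check tautness. Every plaque in a box reaches $T$. So a leaf of $\F'$ or $\F''$ that misses $T$ is a leaf of $\F$ without boundary, and it is non-compact. A leaf that meets $T$ meets a closed transversal in $T$, because the boundary foliation has no Reeb annuli. Thus $\F'$ and $\F''$ are taut. The first detects $\mu+n\lambda$, and the second realizes $\mu+s\lambda$.

The filling along $\mu+s\lambda$ is a rational homology sphere. A compact leaf in it would have to meet the core of the filling torus, and all these intersections would have the same sign. This is impossible.
\end{proof}

\section{Construction of staircases from a compressing disk}\label{sec:disk}

Let $D\subset N$ be a compressing disk with efficient boundary, and let $2j\geq2$ be the number of its posts. We take $D$ transverse to $\partial N$. After a small isotopy of its interior, its tangencies with $\F$ are centers and saddles, and they lie on distinct leaves of $\F$, see \cite{CC}. Let $\G$ be the induced singular foliation of $D$. It is orientable, since $\F$ is co-oriented, and we fix an orientation. Along each post, either all leaves enter $D$ or all leaves exit. We will not need to remove the centers.

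\subsection{Positive and negative posts}

A loop in $D$ that lies in a leaf of $\F$ is null-homotopic in that leaf, by Novikov's theorem. So it has trivial holonomy. Hence no leaf of $\G$ spirals onto a closed leaf or onto a union of separatrices. By the Poincar\'e--Bendixson theorem, each separatrix either ends on a post or returns to its own saddle. Each other non-singular leaf is a circle or an arc joining an entrance post to an exit post.

There are therefore three kinds of saddle:
\begin{itemize}
\item a \emph{cross}, whose four separatrices end on posts;
\item a \emph{lasso}, with one loop and two separatrices ending on posts;
\item a figure eight, with two loops.
\end{itemize}
The two ends of a lasso lie on different posts, since one is an entrance and the other an exit.

Consider a cross, lying in a leaf $L$ of $\F$. It has a disk neighborhood $W\subset L$ that meets $\partial L$ in four arcs, which we call the \emph{sides} of $W$. The direction of increasing $\theta$ on these sides defines one orientation of $\partial W$. Fix an end of the cross, lying on a side $w_0$. Let $w_+$ and $w_-$ be the sides following and preceding $w_0$.

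Of the four sectors of $D$ at the saddle, two opposite ones lie above $L$ and the other two lie below. So the leaves of $\G$ that start just above the chosen end run to one of $w_\pm$, and those that start just below run to the other. Call the end \emph{positive} if the upper leaves run to $w_+$, and \emph{negative} otherwise. The signs alternate around the saddle, so each cross has two ends of each sign.

\begin{definition}
A post of $D$ is \emph{positive} if it contains no negative end of a cross. It is \emph{negative} if it contains no positive end of a cross.
\end{definition}

Replacing $\theta$ by $-\theta$ interchanges the two notions.

\begin{lemma}\label{lem:count}
The four ends of a cross lie on four different posts, and there are at most $j-1$ crosses. Consequently $D$ has a positive post and a negative post. If $j=1$, each post is both positive and negative.
\end{lemma}

\begin{proof}
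Adjacent separatrices end on different posts, because one enters $D$ and the other exits. Suppose that two opposite separatrices end on the same post. Together with a segment of that post they enclose a third separatrix, which must end on the same post. This is impossible.

Let $k$ be the number of crosses. Collapse each post to a vertex, take each cross as a vertex of valence four, and join every post to one further vertex outside $D$. This gives a simple bipartite planar graph with $2j+k+1$ vertices and $4k+2j$ edges. Hence
\[
4k+2j\leq 2(2j+k+1)-4,
\]
so $k\leq j-1$. There are then at most $2j-2$ ends of each sign, distributed over $2j$ posts.
\end{proof}

\subsection{Climbing a positive post}

\begin{lemma}\label{lem:climb}
Let $c$ be a positive post. Let $\alpha\subset R_-$ and $\beta\subset R_+$ be the arcs of $\partial D$ that start at $c$. There are disjoint fences $F_0,\dots,F_m$ in $N$ with the following properties.
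\begin{enumerate}
\item The bottom edge of $F_0$ is $\alpha$ and the top edge of $F_m$ is $\beta$. The fences have no other points on $R_\pm$.
\item There is a path in $A$, homotopic to $c$ relative to its endpoints, which climbs the fronts of $F_0,\dots,F_m$ in turn and passes from each to the next along a tread.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $c$ upward by $t\in[0,1]$. Let $X_t\subset D$ be the leaf of $\G$ that starts at $t$. If this leaf is a separatrix, let $X_t$ be the whole cross or lasso. This happens for finitely many \emph{singular} values of $t$.

Each $X_t$ meets $c$ only at $t$, by Lemma \ref{lem:count} and the remarks before it. So the $X_t$ are pairwise disjoint. As $t\to t'$, the sets $X_t$ accumulate only on $X_{t'}$. Over a closed interval without singular values they sweep out a fence whose front lies on $c$. We have $X_0=\alpha$ and $X_1=\beta$. It remains to modify this family near the singular values.

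Let $t'$ be singular, and let $L$ be the leaf of $\F$ containing $X_{t'}$. If $X_{t'}$ is a cross, put $X=X_{t'}$. If it is a lasso, its loop is null-homotopic in $L$, so it bounds a disk $\Delta$ in the interior of $L$. In that case put $X=X_{t'}\cup\Delta$. A connected subset of $L$ that misses the loop and reaches $\partial L$ must miss $\Delta$. It follows that $X$ is contractible and is disjoint from $X_t$ for all $t\neq t'$.

Thus $X$ has a disk neighborhood $W\subset L$, meeting $\partial L$ in four sides for a cross and two sides for a lasso. This disk has a foliated product neighborhood
\[
V=W\times[t'-\epsilon,t'+\epsilon],
\]
in which $c$ is an interval fiber. We may choose $W$ and $\epsilon$ so that
\begin{equation}\label{eq:box}
X_t\subset W\times\{t\}\ \text{ if }|t-t'|\leq\epsilon,\qquad X_t\cap V=\emptyset\ \text{ otherwise.}
\end{equation}
To see this, first arrange the inclusion for some $W$ and some $\epsilon_0>0$. The union of the $X_t$ with $|t-t'|\geq\epsilon_0$ is compact and misses $X$, so we can shrink $W$ and then $\epsilon$ to avoid it. The sets $X$ for different singular values lie on different leaves, so the boxes $V$ can also be made disjoint. By \eqref{eq:box}, we may change the family inside one box without creating intersections with the rest of it.

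Suppose that $X_{t'}$ is a lasso. The arcs $X_{t'\pm\epsilon}$ join the same two sides of the disk $W$. Replace the family inside $V$ by an isotopy between them that keeps the initial point on $c$. The fence then continues through $V$.

Suppose that $X_{t'}$ is a cross. Its end on $c$ is positive. So, in the notation above, $X_{t'-\epsilon}$ joins $w_0$ to $w_-$ and $X_{t'+\epsilon}$ joins $w_0$ to $w_+$. Choose disjoint arcs $\eta_-$ and $\eta_+$ in $W$, where $\eta_\pm$ joins $w_0$ to $w_\pm$. Since they are disjoint, the initial point of $\eta_+$ lies after that of $\eta_-$ on $w_0$.

Continue the lower fence by an isotopy from $X_{t'-\epsilon}$ to $\eta_-$ over $[t'-\epsilon,t'-\epsilon/2]$. Then continue it by $\eta_-\times[t'-\epsilon/2,t'+\epsilon/4]$, and end it there. Begin a new fence with $\eta_+\times[t'-\epsilon/4,t'+\epsilon/2]$, followed by an isotopy from $\eta_+$ to $X_{t'+\epsilon}$. In both isotopies the endpoints stay on their sides of $W$. The two fences are disjoint. The segment of $w_0\times\{t'\}$ between their fronts is a tread.

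The resulting path leaves $c$ only inside the disks $w_0\times[t'-\epsilon,t'+\epsilon]$, so it is homotopic to $c$.
\end{proof}

We can now close the staircase in the product region. Recall the functions $a$ and $b$ from Section \ref{sub:posts}.

\begin{proposition}\label{prop:key}
Let $\theta\in\R$ be the position of a post of $D$, and let $n\in\Z$.
\begin{enumerate}
\item If the post is positive and $b(\theta)<a(\theta+n)$, then $\mu+s\lambda$ is realized for all rational $s>n$.
\item If the post is negative and $b(\theta)>a(\theta+n)$, then $\mu+s\lambda$ is realized for all rational $s<n$.
\end{enumerate}
In both cases $\mu+n\lambda$ is detected, and the foliations of the fillings have no compact leaves.
\end{proposition}

\begin{proof}
Part (2) is the mirror version of part (1), so we prove (1). Take the fences of Lemma \ref{lem:climb}. Apply Lemma \ref{lem:chain} to $b(\theta)<a(\theta+n)$, obtaining a chain $e_0,\dots,e_k$. Choose intervals $I_0,\dots,I_k$ in $(0,1)$, in increasing order, so that consecutive ones overlap and all other pairs are disjoint. The rectangles $e_i\times I_i$ are disjoint fences. In each overlap, the interval of the step $(e_i,e_{i+1})$ gives a tread.

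The lift of $\beta$ starting at $\theta$ and the lift of $e_0$ both join $\ell$ to $b(\theta)$. So there is an isotopy from $\beta$ to $e_0$ that carries one lift to the other. Its trace, placed below $I_0$, joins $F_m$ and $e_0\times I_0$ into one fence. Similarly, an isotopy from $e_k$ to $\alpha$, placed above $I_k$, joins $e_k\times I_k$ to $F_0$. We choose it to carry the lift of $e_k$ to the lift of $\alpha$ starting at $\theta+n$.

We obtain a cyclic family of disjoint fences and a curve $\sigma$ satisfying (S1). In $A$, the curve is homotopic to a vertical arc. In $\partial S\times[0,1]$, its lifted coordinate runs from $\theta$ to $\theta+n$. So its class is $\mu+n\lambda$.

Let $(e_i,e_{i+1})$ be a linked step other than the first and the last. It satisfies (S2), with $z_0$ any height between $I_{i-1}$ and $I_{i+1}$. Now apply Proposition \ref{prop:slopes}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

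\begin{proof}[Proof of Theorem \ref{thm:general}]
Start with any meridian $\mu$ and a compressing disk $D\subset N$ with efficient boundary.

(1) By Lemma \ref{lem:count}, there are a positive post and a negative post. Lift their positions so that $\theta_+\leq\theta_-<\theta_++1$. Let $n$ be the least integer with $b(\theta_+)<a(\theta_++n)$. Then
\[
b(\theta_-)\ \geq\ b(\theta_+)\ \geq\ a(\theta_++n-1)\ \geq\ a(\theta_-+n-2).
\]
By Lemma \ref{lem:strict}, the first or the last inequality is strict. Proposition \ref{prop:key} now shows that $\mu+s\lambda$ is realized for $s>n$ and for $s<n-2$, and is detected for $s=n$ and $s=n-2$. Realized slopes are detected. So the meridian $\mu+(n-1)\lambda$ has the required properties.

(2) Take $D$ to have two posts, and let $\theta$ be the position of one of them. This post is both positive and negative.

Suppose that $b(\theta)=a(\theta+n)$ for some $n$. Then the oriented arcs $\beta$ and $\alpha$ are isotopic in $S$. The union of $D$ and the trace of the isotopy is a properly embedded annulus in $M$. Its boundary curves are meridians, so it is incompressible. It meets $S\times\{0\}$ in the single essential arc $\beta$. If it were boundary parallel, $\beta$ would cut off a subsurface of $S$ lying in a solid torus. That subsurface would be incompressible with connected boundary, hence a disk, which is impossible. So the annulus is essential, contrary to hypothesis.

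Therefore $a(\theta+n-1)<b(\theta)<a(\theta+n)$ for some $n$. By Proposition \ref{prop:key}, the slope $\mu+s\lambda$ is realized for all rational $s\notin[n-1,n]$. Replace $\mu$ by $\mu+(n-1)\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:halfline}]
Let $\mu$ be the meridian of $K$. By Theorem \ref{thm:general}(2), there is an integer $n$ such that $\mu+s\lambda$ is realized for all rational $s\notin[n-1,n]$. The sphere $S^3$ has no taut foliation \cite{No}, so $n$ is $0$ or $1$. After mirroring if necessary, the surgery coefficients $r=1/s$ that we obtain are all non-zero $r>-1$. The case $r=0$ is Gabai's theorem \cite{Ga3}. These foliations give tight contact structures by Theorem \ref{thm:approx} below. The slopes $r\leq-1$ are covered by \cite[Theorem 1.1]{LWZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:splice}]
Write $Y=M_1\cup M_2$. We use the gluing theorem of Boyer, Gordon and Hu \cite[Theorem 1.1]{BGH}: if some rational slope on the common torus is detected in both pieces, then $Y$ has a co-oriented taut foliation.

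Since $Y$ is an integer homology sphere, the longitudes $\lambda_1,\lambda_2$ form a basis of the homology of the torus. By Theorem \ref{thm:gabai}, $\lambda_i$ is detected in $M_i$. So we are done if $M_1$ detects $\lambda_2$ or $M_2$ detects $\lambda_1$. Otherwise these are the two exceptional meridians of Theorem \ref{thm:general}(1), and both pieces detect $\lambda_1+\lambda_2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $M$ be the exterior of $K$, and use the meridian $\mu$ of $K$ in Section \ref{sub:setup}. Assume that $S$ is not totally knotted. The closure $H$ of $S^3\setminus N$ is the union of $S\times[0,1]$ and a tubular neighborhood of $K$. It is a handlebody with boundary $\Sigma=\partial N$, of genus $2g(K)\geq2$.

Vertical circles bound meridian disks of the neighborhood of $K$. So there is a homotopy equivalence $\pi\colon H\to S$ that restricts to the given identifications on $R_\pm$ and collapses each vertical arc of $A$ to a point.

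\begin{lemma}\label{lem:weak}
There are compressing disks $D\subset N$ and $E\subset H$ such that $\partial D$ and $\partial E$ are disjoint and $\partial D\cup\partial E$ is efficient.
\end{lemma}

\begin{proof}
Compress $\Sigma$ into $N$ as far as possible, and fill the resulting spheres with balls. This gives a non-trivial compression body $C\subset N$ whose inner boundary $\partial_-C$ is incompressible in the closure of $N\setminus C$.

If $\partial_-C$ is empty, then $\Sigma$ is a Heegaard surface of $S^3$ of genus at least two. By Waldhausen's theorem \cite{Wa}, some essential curve in $\Sigma$ bounds disks on both sides. We use two parallel copies of that curve.

If $\partial_-C$ is not empty, it compresses in $S^3$, and therefore it compresses in $H\cup C$. Casson and Gordon \cite{CG} proved that a Heegaard splitting into non-trivial compression bodies of a manifold with compressible boundary is weakly reducible. That is, there are compressing disks on opposite sides of $\Sigma$ with disjoint boundaries.

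The surfaces $R_\pm$ are incompressible in both $N$ and $H$. So neither boundary curve is isotopic into $R_\pm$, and their union can be made efficient.
\end{proof}

From now on, $a$ and $b$ are the functions associated with $\Gamma=\partial D\cup\partial E$.

\begin{lemma}\label{lem:zigzag}
Some post of $E$ satisfies $b(\theta)\leq a(\theta)$, and some post of $E$ satisfies $b(\theta)\geq a(\theta)$.
\end{lemma}

\begin{proof}
The loop $\pi(\partial E)$ is null-homotopic, so it lifts to a loop in $\widetilde S$. The lift visits a periodic sequence of boundary lines $\ell_i$, $i\in\Z$, in which consecutive lines are distinct. The arcs between them come alternately from $R_+$ and $R_-$.

Suppose that $b(\theta)>a(\theta)$ at every post of $E$, or that $b(\theta)<a(\theta)$ at every post of $E$. Then each triple $(\ell_{i-1},\ell_i,\ell_{i+1})$ consists of three distinct lines, and its cyclic orientation alternates with $i$. Equivalently, the pair $\{\ell_i,\ell_{i+1}\}$ separates $\ell_{i-1}$ from $\ell_{i+2}$ in the cyclic order.

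Let $U_i$ be the open interval of the cyclic order that is bounded by $\ell_i$ and $\ell_{i+1}$ and contains $\ell_{i+2}$. The interval $U_{i+1}$ is bounded by $\ell_{i+1}$ and $\ell_{i+2}$ and does not contain $\ell_i$. So $U_{i+1}\subsetneq U_i$ for every $i$. This contradicts periodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $D$ and $E$ from Lemma \ref{lem:weak}, and put the interior of $D$ in general position as in Section \ref{sec:disk}. By Lemma \ref{lem:count}, $D$ has a positive post. Let $\theta$ be its position. By Lemma \ref{lem:zigzag}, $E$ has a post at some $\theta'\in(\theta,\theta+1)$ with $b(\theta')\leq a(\theta')$. Then
\[
b(\theta)\ \leq\ b(\theta')\ \leq\ a(\theta')\ \leq\ a(\theta+1).
\]
By Lemma \ref{lem:strict}, the first or the last inequality is strict. So Proposition \ref{prop:key}(1) applies with $n=1$, and $\mu+s\lambda$ is realized for all rational $s>1$.

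The mirror version of this argument uses a negative post of $D$ and the other post given by Lemma \ref{lem:zigzag}. It realizes $\mu+s\lambda$ for all rational $s<-1$. Together these are the surgery coefficients with $0<|r|<1$. The case $r=0$ is Gabai's theorem \cite{Ga3}.
\end{proof}

The contact consequences rest on the following theorem. It is due to Eliashberg and Thurston \cite{ET} for smooth foliations, and to Bowden \cite{Bo} and Kazez and Roberts \cite{KR} in the regularity used here.

\begin{theorem}\label{thm:approx}
Let $Y\neq S^1\times S^2$ be a closed oriented $3$-manifold with a co-oriented foliation that has a smooth closed transversal through every point. Then the foliation is approximated by positive and by negative contact structures that are universally tight and weakly symplectically fillable.
\end{theorem}

A foliation without compact leaves satisfies the hypothesis, and so does Gabai's foliation of $S^3_0(K)$.

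\begin{proof}[Proof of Corollary \ref{cor:tight}]
For $r<0$, a tight structure is given by \cite[Theorem 1.1]{LWZ}. For $r=0$, apply Theorem \ref{thm:approx} to Gabai's foliation. For $0<|r|<1$, the foliation constructed above has no compact leaves, so Theorem \ref{thm:approx} applies to both orientations of $S^3_r(K)$. On a rational homology sphere, weakly fillable structures are strongly fillable \cite{OO}. Strongly fillable structures have non-zero contact invariant \cite{Gh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:haken}]
Let $S$ be a minimal genus Seifert surface. If it is not totally knotted, apply Theorem \ref{thm:main}. Otherwise, a parallel copy $\Sigma'$ of $\partial N$ in the interior of $N$ is incompressible in $M$ and has genus $2g(K)$. An annulus joins $\Sigma'$ to the core of $A$, which has slope $0$. By \cite[Theorem 2.4.3]{CGLS}, a closed essential surface that is joined by an annulus to a slope on $\partial M$ remains incompressible in every filling at distance at least two from that slope. The distance from $p/q$ to $0$ is $|p|$.
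\end{proof}

\end{document}
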